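\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Lz}{\mathbf{L}^0}
\newcommand{\Lo}{\mathbf{L}^1}
\newcommand{\BF}{^{\rm BF}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\fr}{\mathfrak{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\rig}{{\rm rig}}
\newcommand{\val}{{\rm val}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\mathsf{#1}}

\title{When First-Order Interpolation Follows from Propositional Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes Craig interpolation for first-order modal logics with constant domains. Let $L$ be a transitive modal logic, or any Kripke complete modal logic decidable in elementary time. Its first-order extension interpolates iff $L$ interpolates and bounds the number of successors of a world. It is also shown that a first-order logic is a fragment of a Kripke complete interpolating logic with finitely many additional modalities iff it is the logic of an elementary class of frames. The same construction restores interpolation for the intuitionistic logic of constant domains.
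\end{abstract}

\section{Introduction}

Craig's theorem \cite{craig} splits every valid classical implication $A\to B$ into valid implications $A\to I$ and $I\to B$, where $I$ uses only the vocabulary shared by $A$ and $B$. For propositional modal and intermediate logics this property has an algebraic counterpart, which has led to far-reaching classifications \cite{gm}.

Much less is known for first-order logics, and for constant domains the main results point in opposite directions. Baaz and Lolic \cite{bl} derive first-order from propositional interpolation for all lattice-based finitely-valued logics, among them the logic of any finite Kripke frame. Fine \cite{fine79} shows that interpolation fails for all constant-domain logics between K and S5 (see also \cite{kwz}), although many of them interpolate propositionally. Baaz and Lolic note that Fine's theorem limits their method, and they emphasize the further problem of finding the extensions of a given logic which interpolate. Two questions arise. When is propositional interpolation sufficient? If it is not, can additional connectives help?

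Our answer to the first question is the equivalence
\[
\left.\begin{array}{r}\mbox{propositional interpolation }+\\ \mbox{bounded branching}\phantom{\ +}\end{array}\right\}
\iff
\begin{array}{c}\mbox{first-order interpolation}\\ \mbox{with constant domains.}\end{array}
\]
It is proved for all Kripke complete logics decidable in elementary time, all transitive logics, all subframe logics, and all pretransitive logics with the finite model property (Theorem~\ref{th.main}). The direction from left to right is an adaptation of \cite{bl}. Within these classes, therefore, the method of Baaz and Lolic accounts for every case in which first-order interpolation holds.

The converse is the main work. Assuming first-order interpolation, we proceed as follows.
\begin{enumerate}
\item Use individuals as names for sets. The resulting interpolants express all first-order properties of the family of extensions which a predicate has at nearby worlds.
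\item Use individuals as names for worlds. The resulting interpolants are first-order axioms for the class of frames of the logic.
\item Pass to a frame generated by indiscernibles. If branching is unbounded, a counting argument shows that the sentences from step 1 can only be correct if the frames contain induced trees of every height.
\item Write hereditarily finite sets on these trees. This reduces tiling problems of every elementary complexity to the propositional logic.
\item On large finite frames, read the sentences from step 1 as constant-depth circuits. This contradicts Rossman's lower bound for the clique problem \cite{rossman}.
\end{enumerate}

For the second question we show that interpolation can be restored by finitely many modalities, within Kripke semantics, exactly for the logics of elementary classes of frames (Theorem~\ref{th.repair}). Thus S5 can be repaired, but only by a logic whose propositional part is not decidable in elementary time, and GL cannot be repaired at all. Nine unary connectives suffice for the intuitionistic logic of constant domains, where interpolation fails by Mints, Olkhovikov and Urquhart \cite{mou}.

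Note that the earlier repairs add binders, namely hybrid operators \cite{abm} or propositional quantifiers \cite{fitting}. Ours adds only propositional connectives, which are modelled on Quine's predicate functors \cite{quine}. The idea of storing information implicitly and letting interpolation make it explicit goes back to \cite{fine79}, and ten Cate \cite{tencate} uses it to show that interpolation forces hybrid expressive power. A propositional dichotomy between tabular and non-tabular logics, concerning the size of interpolants, is found in \cite{ckw}.

\section{Constant-Domain Logics}

We fix modalities $\Diamond_1,\dots,\Diamond_\kappa$ with duals $\Box_i$. Formulas are built from atoms $P\bar x$, $\top$ and $\bot$ by Boolean connectives, modalities and quantifiers. Nullary predicate symbols are propositional variables. There is no equality, and function symbols occur only as a tool in Section~\ref{sec.sk}.

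\begin{definition}[frames and models]
A frame is a structure $\fr=(W,R_1,\dots,R_\kappa)$ with binary relations $R_i$. A model on $\fr$ consists of a non-empty domain $D$ and, for each $n$-ary predicate symbol $P$ and world $w$, an extension $P(w)\subseteq D^n$. Quantifiers range over $D$ at every world, and $\Diamond_i$ is interpreted by $R_i$.
\end{definition}

Let $B_d(r)$ be the set of worlds reachable from $r$ in at most $d$ steps. The operators $\Diamond^{\le d}$ and $\Box^{\le d}$, which quantify over this ball, are definable. The truth at $r$ of a formula of modal depth at most $d$ depends only on $B_d(r)$. A predicate symbol is \emph{rigid} if it has the same extension at all worlds. We write $\rig_d(\bar Z)$ for the conjunction, over $Z\in\bar Z$, of
\[\forall\bar x\,\big((Z\bar x\to\Box^{\le d}Z\bar x)\land(\neg Z\bar x\to\Box^{\le d}\neg Z\bar x)\big).\]
An \emph{inflation} of a model is obtained by pulling back all predicates along a surjection $D'\to D$. As there is no equality, inflation preserves truth.

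\begin{definition}[logics]
A first-order logic is a set $\Lambda$ of formulas which contains all formulas true in all models and is closed under modus ponens, generalization, necessitation and substitution for predicate symbols. For a normal propositional logic $L$, the least first-order logic containing $L$ is $L\BF$.

The propositional and the first-order logic of a class $\C$ of frames are $\Lz(\C)$ and $\Lo(\C)$. Logics of this form are Kripke complete. $\Fr(\Lambda)$ is the class of frames on which $\Lambda$ is valid. A frame \emph{admits} $\Lambda$ if $\Lambda$ holds in all models on it with finite domain.
\end{definition}
$L\BF$ is the usual quantified version of $L$ with the Barcan formula \cite{hc}. A class of frames is \emph{elementary} if it is axiomatized by a set of classical first-order sentences.

\begin{definition}[interpolation, branching]
$\Lambda$ interpolates if for all sentences $A,B$ with $A\to B\in\Lambda$ there is a sentence $I$, whose predicate symbols occur in both $A$ and $B$, with $A\to I\in\Lambda$ and $I\to B\in\Lambda$. The same definition applies to propositional logics.

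A class of frames has bounded branching if, for some $n$, each of its worlds has at most $n$ $R_i$-successors for each $i$. A propositional logic has bounded branching if, for some $n$ and all $i$, it contains the corresponding axiom
\[\textstyle\neg\bigwedge_{j=0}^n\Diamond_i\big(p_j\land\bigwedge_{l\ne j}\neg p_l\big).\]
\end{definition}

For a sentence $C$ and a finite domain $D$, let $C^D$ be the propositional formula obtained by replacing quantifiers by conjunctions and disjunctions over $D$. Its variables are the ground atoms. For fixed $C$, its length is polynomial in $|D|$.

\begin{proposition}\label{prop.basic}
Let $\Lambda$ be $L\BF$, or $\Lo(\C)$ with $\Lz(\C)=L$. Then every frame of $L$ admits $\Lambda$. If $\Lambda$ interpolates, then $L$ interpolates.
\end{proposition}
\begin{proof}
$C\in\Lambda$ implies $C^D\in L$. This is clear for $\Lo(\C)$ and follows by induction on derivations for $L\BF$. It gives the first claim. If $I$ interpolates a propositional implication, so does $I^D$ for a one-element set $D$. \qed
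\end{proof}

\section{Skolemization and Expansions}\label{sec.sk}

This section follows the method of \cite{bl}, with the size of a ball in place of the number of truth values. Let $\C$ have bounded branching. Formulas are in negation normal form, and function symbols are interpreted by the same function at all worlds.

Let $C$ have modal depth at most $d$, and let $N$ bound the size of the balls $B_d(r)$ in $\C$. The sentence $sk(C)$ is obtained by replacing, from the inside out, each subformula $\exists y\,\psi(\bar x,y)$ by $\bigvee_{j=1}^N\psi(\bar x,f_j(\bar x))$ with new function symbols $f_j$.

\begin{lemma}\label{lem.sk}
$sk(C)\to C$ is valid. If $C$ holds at a world $r$ of a model on a frame in $\C$, the new symbols can be interpreted so that $sk(C)$ holds at $r$.
\end{lemma}
\begin{proof}
The first claim holds by monotonicity. For the second, let $f_j(\bar a)$ be a witness for $\exists y\,\psi(\bar a,y)$ at the $j$-th world of $B_d(r)$, if there is one. Then no replacement changes a truth value in $B_d(r)$. \qed
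\end{proof}

Let $t_1,t_2,\dots$ enumerate the closed terms, after adding a new constant. For a sentence $U$ without $\exists$, the expansion $U_m$ is obtained by replacing each $\forall x\,\psi(x)$ by $\bigwedge_{j\le m}\psi(t_j)$. Both $U\to U_m$ and $U_{m+1}\to U_m$ are valid.

\begin{lemma}\label{lem.herbrand}
If every $U_m$ is satisfiable over $\C$, then so is $U$.
\end{lemma}
\begin{proof}
Let $d$ be the modal depth of $U$. The pointed balls $B_d(r)$ in $\C$ fall into finitely many isomorphism types, so there is one world $r$ at which every $U_m$ is satisfiable. By propositional compactness, one valuation of the ground atoms on $B_d(r)$ satisfies all $U_m$. Consider the corresponding model whose domain is the set of closed terms. By induction on closed instances $\psi$ of subformulas, if all $\psi_m$ hold at a world, then $\psi$ holds there. For $\lor$ and $\Diamond_i$, one of the finitely many disjuncts or successors works for infinitely many $m$, hence for all $m$. The other cases are immediate. \qed
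\end{proof}

\begin{theorem}\label{th.bounded}
If $\C$ has bounded branching and $\Lz(\C)$ interpolates, then $\Lo(\C)$ interpolates.
\end{theorem}
\begin{proof}
Let $A\to B$ be valid over $\C$. Put $U=sk(A)$ and $V=sk(\neg B)$, with disjoint sets of function symbols. By Lemmas~\ref{lem.sk} and~\ref{lem.herbrand}, some $U_m\to\neg V_m$ is valid. Take a propositional interpolant and write it as $J(s_1,\dots,s_l)$, where $J$ has no function symbols and the $s_j$ are the distinct arguments of its atoms, ordered by increasing length. Let $Q_j$ be $\exists$ if the head symbol of $s_j$ occurs in $U$, and $\forall$ otherwise. We show by downward induction that $U\to I_j$ and $I_j\to\neg V$ are valid, where
\[I_j=Q_{j+1}x_{j+1}\cdots Q_lx_l\,J(s_1,\dots,s_j,x_{j+1},\dots,x_l).\]
This is clear for $j=l$. Suppose it holds for $j$, and let $Q_j=\forall$. Then $I_{j-1}\to I_j$ is valid, so only $U\to I_{j-1}$ has to be checked.

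Let $U$ hold at $r$ in a model $M$, and let $a\in D$. Let $D'$ be the free term algebra over $D$. Define $\pi\colon D'\to D$ by evaluating terms recursively in $M$, with the single exception $\pi(s_j)=a$. Pull back the predicates along $\pi$. The surjection $\pi$ commutes with all function symbols of $U$. So $U$, and hence $I_j$, holds at $r$ in the new model. The terms $s_1,\dots,s_{j-1}$ do not contain $s_j$, so $\pi$ gives them their values in $M$. Therefore the instance $x_j=a$ of $I_{j-1}$ holds at $r$ in $M$. The case $Q_j=\exists$ is dual, with $V$ in place of $U$.

$I_0$ has no function symbols. By Lemma~\ref{lem.sk} it interpolates $A\to B$. \qed
\end{proof}

\begin{proposition}\label{prop.complete}
If $L$ has bounded branching, then $L=\Lz(\Fr(L))$ and $L\BF=\Lo(\Fr(L))$.
\end{proposition}
\begin{proof}
The non-theorems of $L\BF$ are refuted in its canonical constant-domain model \cite[Ch.~14]{hc}. Distinct worlds of this model are separated by formulas, so the branching axioms bound the number of successors. Thus every ball is finite and each of its subsets is cut out by a formula. Hence $L$ is valid on the canonical frame. The first equation follows, as $L\BF$ is conservative over $L$ by the proof of Proposition~\ref{prop.basic}. \qed
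\end{proof}

\section{Definability}

A \emph{step} is an operator composed of diamonds $\Diamond_i$, $\Diamond^{\le d}$ and conjunctions with propositional variables, for example $\varphi\mapsto\Diamond_1(q\land\Diamond_2\varphi)$. In each model a step is the diamond of a relation between worlds. Fix steps $\dia1,\dots,\dia t$ with relations $\leadsto_1,\dots,\leadsto_t$, and a unary predicate symbol $F$. Put
\[\val_t(w)=F(w),\qquad \val_{a-1}(w)=\{\val_a(w') \mid w\leadsto_a w'\}.\]
Let $V_0$ be the power set of $D$ and $V_{s+1}$ the power set of $V_s$. Then $\val_0(r)\in V_t$.

A \emph{bounded condition} is a classical formula $\theta(s)$, without equality, about a set $s\in V_t$ and further predicates $\bar Z$ on $D$. It may use quantifiers over $D$, set quantifiers $\exists a\in b$ and $\forall a\in b$, and the atoms $Z\bar x$ and $x\in a$ for $a\in V_0$. Equality and membership on every level are expressible in this way.

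\begin{lemma}\label{lem.def}
Let $\Lambda$ interpolate. For every bounded condition $\theta$ there is a sentence $I_\theta$ with the following property. In every model with finite domain on a frame which admits $\Lambda$, $I_\theta$ holds at $r$ iff $\theta(\val_0(r))$ is true, with $\bar Z$ evaluated at $r$.
\end{lemma}
\begin{proof}
Take new binary symbols $K_0,\dots,K_t$. On level $t$, an individual $y$ denotes $\{x\mid K_tyx\}$. On level $a<t$, it denotes the set of level $a+1$ denotations of those $z$ with $K_ayz$. Replacing set variables by individual variables and membership by the $K_a$ gives a formula $\theta^K(y)$ without modalities. It says that the level $0$ denotation of $y$ satisfies $\theta$. Define
\begin{align*}
M_t(y)&=\forall x\,(Fx\leftrightarrow K_tyx),\\
M_{a-1}(y)&=\forall z\,\big(K_{a-1}yz\to\dia a M_a(z)\big)\land\neg\dia a\neg\exists z\,\big(K_{a-1}yz\land M_a(z)\big).
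\end{align*}
Let $h$ be the modal depth of $M_0$. If $\rig_h(\bar K)$ holds at $r$, induction on the levels shows that $M_0(y)$ holds at $r$ iff $y$ denotes $\val_0(r)$. With a second copy $\bar K'$ of the new symbols, the implication
\[\rig_h(\bar K)\land\exists y\,\big(M_0(y)\land\theta^K(y)\big)\ \to\ \Big(\rig_h(\bar K')\to\forall y\,\big(M'_0(y)\to\theta^{K'}(y)\big)\Big)\]
is therefore true in all models. Let $I_\theta$ be an interpolant.

Now take a model with finite domain $D$. Inflate it to a finite domain with at least $|V_t|$ elements. This affects neither $I_\theta$ nor $\theta$. There are now enough individuals to choose rigid $\bar K=\bar K'$ which name all inflated members of $V_0,\dots,V_t$. Then both sides of the implication are equivalent at $r$ to $\theta(\val_0(r))$, and so is $I_\theta$. \qed
\end{proof}

Naming the worlds themselves has a stronger consequence.

\begin{theorem}\label{th.elem}
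If $\Lambda$ interpolates, then $\Fr(\Lambda)$ is elementary.
\end{theorem}
\begin{proof}
Let $\chi\in\Lambda$ be a sentence of modal depth $d$. We find a first-order sentence which is true in all frames of $\Lambda$ and implies the validity of $\chi$. These sentences together axiomatize $\Fr(\Lambda)$.

Take new unary symbols $N,O$, binary symbols $E,S_1,\dots,S_\kappa$, and for each $P$ in $\chi$ a symbol $P^*$ with one more argument. Read $Ny$ as ``$y$ names the present world''. Let $\psi^*(y)$ be the standard translation of $\psi$ in which worlds are individuals, $R_i$ is $S_i$, and $P\bar x$ is $P^*y\bar x$. Put
\begin{align*}
A={}&\rig_d(E,\bar S)\land\forall y\,(Oy\leftrightarrow Ny)\land\Box^{\le d}\exists y\,Ny\\
&\textstyle\land\ \Box^{\le d}\forall y\forall z\,\Big(Ny\to(Eyz\leftrightarrow Nz)\land\bigwedge_i(S_iyz\leftrightarrow\Diamond_iNz)\Big),\\
B_0={}&\textstyle\bigwedge_P\Big(\rig_d(P^*)\land\forall y\forall z\forall\bar x\,\big(Eyz\to(P^*y\bar x\leftrightarrow P^*z\bar x)\big)\Big),\\
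B={}&B_0\to\forall y\,(Oy\to\chi^*(y)).
\end{align*}
Let $\psi'$ result from $\psi$ by substituting $\exists y\,(Ny\land P^*y\bar x)$ for $P\bar x$. Suppose that $A\land B_0$ holds at $r$ in some model. Let $y$ name $w\in B_j(r)$, and let $\psi$ be a subformula of $\chi$ of depth at most $d-j$. Then $\psi'$ holds at $w$ iff $\psi^*(y)$ holds at $r$. This follows by induction: for atoms, all names of $w$ are $E$-related to $y$; for $\Diamond_i$, the individuals $z$ with $S_iyz$ are exactly the names of the $R_i$-successors of $w$, and each successor has a name. So $\chi'\to(A\to B)$ is true in all models. As $\chi'\in\Lambda$, we have $A\to B\in\Lambda$. Let $I$ be an interpolant, of modal depth $h$. It contains at most $O,E,\bar S$.

All worlds have the same $0$-type. The $(j+1)$-type of a world lists, for each $i$, the $j$-types of its $R_i$-successors. There are finitely many $h$-types $\tau$, each defined by a first-order formula $\tau(r)$. When $O,E,\bar S$ are rigid, $I$ is equivalent at worlds of type $\tau$ to a classical sentence $I_\tau$: recursively replace each $\Diamond_i$ by the disjunction over the listed successor types. Let $I^\flat_\tau(r)$ result from $I_\tau$ by reading $Oy$ as $y=r$, $E$ as equality and $S_i$ as $R_i$. The required sentence is
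\[\textstyle\forall r\,\bigvee_\tau\big(\tau(r)\land I^\flat_\tau(r)\big),\]
where $\tau$ ranges over the $h$-types realized in $\Fr(\Lambda)$.

Let $r$ be a world of a frame of $\Lambda$. Take $D=W$, $N(w)=\{w\}$, and let $O,E,S_i$ rigidly be $\{r\}$, equality and $R_i$. Then $A$ holds at $r$, and so does $I$. Hence the frame satisfies the sentence.

Conversely, let $\fr'$ satisfy the sentence. Let $M'$ be a model on $\fr'$ with domain $D'$, and let $r'\in W'$. Choose $\tau$ with $I^\flat_\tau(r')$ and a world $r$ of type $\tau$ in a frame $\fr\in\Fr(\Lambda)$. On $\fr$ take the domain $W'\times D'$. Let $O,E,S_i$ rigidly be the pullbacks of $\{r'\}$, equality and $R'_i$ along the first projection. Let $P^*y\bar x$ hold iff $P$ holds in $M'$, at the first component of $y$, of the second components of $\bar x$. Then $I$ and $B_0$ hold at $r$. Hence $\chi^*(y)$ holds for $y\in O$, which means that $\chi$ holds at $r'$ in $M'$. \qed
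\end{proof}

\section{Trees}

For a linear order $J$, let $[J]^k$ be the set of increasing $k$-tuples. We identify such a tuple with the set of its entries.

\begin{definition}[tree]
A shape of rank $t$ is a sequence $(i_1,k_1),\dots,(i_H,k_H)$, where the $i_l$ are indices of modalities, $k_0=0$, $k_l-k_{l-1}\in\{0,1\}$ and $k_H=t$. A tree of this shape over $J$ is a family of worlds $x_l(\sigma)$, for $0\le l\le H$ and $\sigma\in[J]^{k_l}$, such that each $x_l$ is injective and
\[x_{l-1}(\sigma)\ R_{i_l}\ x_l(\sigma')\quad\mbox{iff}\quad\sigma\mbox{ is an initial segment of }\sigma'.\]
The worlds $x_H(\sigma)$ are its leaves.
\end{definition}

\begin{theorem}\label{th.trees}
Let $\Lambda$ interpolate and let $\Fr(\Lambda)$ have unbounded branching. For every $t$ there are a shape of rank $t$ and a number $d$ with the following property. For each $n$, some frame of $\Lambda$ contains a tree of this shape over $\{1,\dots,n\}$, together with $n$ worlds which lie in $B_d(x)$ for every leaf $x$.
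\end{theorem}

The proof is by induction on $t$. For $t=0$ take the empty shape and $d=1$. For the rest of this section assume the statement for $t$, with a fixed shape and a fixed $d$.

Let $\Gamma$ be the automorphism group of $(\Q,<)$. If $\Gamma$ acts on a frame, a set $S\subseteq\Q$ \emph{supports} a world $v$ if every $g\in\Gamma$ fixing $S$ pointwise fixes $v$. A world with a finite support has a least one, $\supp(v)$ \cite[Sect.~4.5]{jech}. We have $\supp(gv)=g\,\supp(v)$.

\begin{lemma}\label{lem.em}
Some $\fr\in\Fr(\Lambda)$ contains a tree of the given shape over $\Q$ and distinct worlds $z_1,z_2,\dots$ which lie in $B_d(x)$ for every leaf $x$. Moreover, $\Gamma$ acts on $\fr$ by automorphisms so that all worlds have finite support, $gz_j=z_j$ and $gx_l(\sigma)=x_l(g\sigma)$.
\end{lemma}
\begin{proof}
Add to the language of frames a linearly ordered sort $J$, function symbols $x_l$ and constants $z_j$. By Theorem~\ref{th.elem} and compactness, there is a frame of $\Lambda$ with such a tree over an infinite $J$ and with such constants. Add Skolem functions and take the Ehrenfeucht--Mostowski model generated by indiscernibles of order type $\Q$ in the sort $J$ \cite[Ch.~11]{hodges}. Its frame belongs to $\Fr(\Lambda)$, again by Theorem~\ref{th.elem}. Each world is a term in finitely many indiscernibles, and $\Gamma$ acts by substitution. \qed
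\end{proof}

Fix this frame, a tuple $\sigma\in[\Q]^t$ and the leaf $x=x_H(\sigma)$. Since distinct tuples give distinct leaves, $\supp(x_H(\tau))=\tau$ for all $\tau$. By Lemma~\ref{lem.def}, with the single step $\Diamond^{\le d}$, there is a sentence $I$ which says at a world $r$ that
\[G(r)\in\{F(w)\mid w\in B_d(r)\}.\]
Let $h$ be its modal depth.

\begin{definition}[essential successor]
Let $\supp(u)=\sigma$. An $R_i$-successor $v$ of $u$ is essential if $x\in B_h(v)$ and every $R_i$-successor of $u$ in the orbit $\Gamma v$ has a support containing $\sigma$.
\end{definition}
The set of essential $R_i$-successors of $u$ is invariant under the stabilizer of $\sigma$. If it is finite, all its members have support exactly $\sigma$, as an additional point in the support would give an infinite orbit.

\begin{lemma}\label{lem.path}
There is a path $x=u_0,u_1,\dots,u_l$ of worlds with support $\sigma$, each after the first an essential successor of the preceding one, such that $u_l$ has infinitely many essential $R_i$-successors for some $i$.
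\end{lemma}
\begin{proof}
Assume not. Let $U_l$ be the set of worlds reached from $x$ in at most $l$ essential steps. By the preceding observation, $U_h$ is finite and all its members have support $\sigma$.

Let $D=\{1,\dots,m\}$. Colour $[\Q]^t$ by subsets of $D$ generically, that is, as in the Fra\"\i ss\'e limit of finite linear orders with coloured increasing $t$-tuples. For $X\subseteq D$, let $c_X$ be this colouring with the colour of $\sigma$ changed to $X$. Each $c_X$ is again generic, as an extension requirement has infinitely many disjoint solutions. By back and forth, every finite order isomorphism which carries $c_X$ to $c_{X'}$ extends to some $g\in\Gamma$ which does so. (For $t=0$ there is only one tuple, and only $X=X'$ will be needed.)

For each non-empty $Y\subseteq D$ choose a different world $z_Y$ among the $z_j$. For a family $\Fam$ of non-empty subsets of $D$, define a model $M(\Fam,X)$ on $\fr$ with domain $D$ by
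\[F(z_Y)=Y\mbox{ for }Y\in\Fam,\qquad G(x_H(\tau))=c_X(\tau),\]
all other extensions being empty. For $X\neq\emptyset$, the sentence $I$ holds at $x$ in $M(\Fam,X)$ iff $X\in\Fam$. If $g\in\Gamma$ carries $c_X$ to $c_{X'}$, it is an isomorphism from $M(\Fam,X)$ to $M(\Fam,X')$.

An \emph{instance} is a subformula of $I$ together with values in $D$ for its free variables. Call a world $v$ \emph{inert} if $x\notin B_h(v)$ or $\sigma\not\subseteq\supp(v)$. We need two facts.

\smallskip
(i) \emph{The truth of an instance at an inert world $v$ does not depend on $X$.} This is clear if $x\notin B_h(v)$. Otherwise $c_X$ and $c_{X'}$ agree on $\supp(v)$. So there is an isomorphism from $M(\Fam,X)$ to $M(\Fam,X')$ which fixes $v$.

\smallskip
(ii) \emph{Let $\supp(u)=\sigma$ and let $v$ be an $R_i$-successor of $u$ which is not essential. Then, in $M(\Fam,X)$, some inert $R_i$-successor of $u$ satisfies the same instances as $v$.} If $x\notin B_h(v)$, take $v$ itself. Otherwise $u\,R_i\,gv$ for some $g\in\Gamma$ such that $S=\supp(gv)$ does not contain $\sigma$. Every $t$-tuple from $S$ has an entry outside $\sigma$. By genericity we can move the points of $S\setminus\sigma$, by some $g'\in\Gamma$ fixing $\sigma$, so that $g'g$ preserves $c_X$ on $\supp(v)$. The world $g'gv$ is an inert $R_i$-successor of $g'u=u$. It is also the image of $v$ under an automorphism of $M(\Fam,X)$.

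\smallskip
The \emph{message} of $\Fam$ records, for each $u\in U_h$, the set $F(u)$ and, for each instance $\Diamond_i\psi$, whether some inert $R_i$-successor of $u$ satisfies $\psi$. (We treat $\Box_i$ as $\neg\Diamond_i\neg$.) By (i) the message does not depend on $X$. Since $I$ and $U_h$ do not depend on $m$, the length of the message is polynomial in $m$.

The message and $X$ determine the truth of every instance of depth at most $h-l$ at every $u\in U_l$. We argue by induction on the instance. $F(u)$ is recorded. $G(u)$ is $X$ for $u=x$ and empty otherwise, as $x$ is the only leaf with support $\sigma$. Boolean connectives and quantifiers are immediate. By (ii), $\Diamond_i\psi$ holds at $u$ iff the recorded answer is positive or some essential $R_i$-successor, which lies in $U_{l+1}$, satisfies $\psi$.

So the message determines for every non-empty $X$ whether $X\in\Fam$. There are $2^{2^m-1}$ families $\Fam$, which is impossible for large $m$. \qed
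\end{proof}

\begin{proof}[of Theorem~\ref{th.trees}, induction step]
Take the path from Lemma~\ref{lem.path}, and let $j_1,\dots,j_l$ be the modalities along it. Extend the shape by
\[(j_1,t),\dots,(j_l,t),(i,t+1).\]
Given $n$, choose distinct essential $R_i$-successors $v_1,\dots,v_n$ of $u_l$, and let $S$ be the union of their supports. Choose disjoint open intervals $J_1<\dots<J_t$ such that $J_a\cap S$ consists of the $a$-th entry of $\sigma$. For $\tau\in J_1\times\dots\times J_t$, let $g_\tau\in\Gamma$ fix $S\setminus\sigma$ pointwise and send $\sigma$ to $\tau$. Put $u_p(\tau)=g_\tau u_p$ and $v_b(\tau)=g_\tau v_b$. Thus $u_0(\tau)=x_H(\tau)$.

The supports of $u_p(\tau)$ and $v_b(\tau)$ meet $J_1\cup\dots\cup J_t$ exactly in $\tau$. Hence the worlds within each new layer are distinct. For each $\tau$, the edges of the path and the edges to the $v_b$ are carried over by $g_\tau$. Suppose that $u_{p-1}(\tau)\,R_{j_p}\,u_p(\tau')$. Applying $g_\tau^{-1}$ and using that $u_p$ is essential, we get $\tau\subseteq\supp(u_p(\tau'))$, so $\tau=\tau'$. In the same way $u_l(\tau)\,R_i\,v_b(\tau')$ implies $\tau=\tau'$.

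Choose points $q_{a,1}<\dots<q_{a,n}$ in $J_a$. For $k\le t$, identify $(b_1,\dots,b_k)\in[\{1,\dots,n\}]^k$ with $(q_{1,b_1},\dots,q_{k,b_k})$, and let a last entry $b_{t+1}$ select $v_{b_{t+1}}(\tau)$. This gives a tree of the extended shape over $\{1,\dots,n\}$. Finally $x_H(\tau)\in B_h(v_b(\tau))$, so every $z_j$ is within distance $d+h$ of every new leaf. \qed
\end{proof}

\section{The Interpolation Theorem}

\begin{theorem}\label{th.tower}
Let $L$ be Kripke complete with unbounded branching. Let $\Lambda$ be $L\BF$, or $\Lo(\C)$ with $\Lz(\C)=L$. If $\Lambda$ interpolates, then $L$ is not decidable in elementary time.
\end{theorem}
\begin{proof}
Fix $s$ and put $t=s+5$. The class $\Fr(\Lambda)$ has unbounded branching, so Theorem~\ref{th.trees} provides a shape of rank $t$. By construction it ends with a layer at which $k_l$ increases. Cut the shape into $t$ blocks, each ending at such a layer. With new propositional variables $q_l$, let the step $\dia a$ be the composition of the operators $\Diamond_{i_l}(q_l\land\cdot\,)$ along the $a$-th block.

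For finite $D$, every member of $V_t$ equals $\val_0(r)$ in some model on a frame of $\Lambda$. To see this, take a tree over a sufficiently long $\{1,\dots,n\}$ with root $r$, and select a subtree which is the membership tree of the given set. Let $q_l$ hold exactly at the selected worlds of layer $l$, and assign $F$ at the selected leaves. Consecutive layers are joined only by tree edges, so the value is as intended.

Consider the following tiling problem. The input is a linearly ordered set $D$ of tiles, horizontal and vertical compatibility relations, and a corner tile. The question is whether the square of side $|V_s|$ can be tiled. By the usual simulation of Turing machines \cite[Sect.~6.1]{bgg}, every problem decidable in elementary time reduces in polynomial time to this problem for some $s$. Let $\bar Z$ be predicates for the input data.

Binary notation identifies each $V_j$ with an initial segment of the natural numbers. Zero, maximum, order and successor are expressed by bounded conditions, by induction on $j$ (this coding is standard, cf.\ \cite{fg}). For example, $b$ is the successor of $a$ iff some $p\in b$ is not in $a$, the two sets agree above $p$, $b$ has no member below $p$, and $a$ contains all numbers below $p$. The last clause is bounded: it says that $p$ is zero, or that $a$ contains zero and each member of $a$ below $p$ has its successor in $a\cup\{p\}$.

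Represent a tile $u$ by its iterated singleton $\tilde u\in V_s$. Using Kuratowski pairs, represent a tiling by the set of all $((a,b),(\tilde u,\tilde u))$ such that $u$ is placed at $(a,b)$. This is a member of $V_t$. A bounded condition $\theta$, independent of the input, says that a set represents a tiling: it consists of such tuples, assigns at most one tile to each position, has the corner tile at $(0,0)$, and assigns compatible tiles to the right and upper neighbours in the square of each position it covers.

Given an input, form $I_\theta^D$ and replace the atoms of $\bar Z$ by their truth values. This takes polynomial time. By Lemma~\ref{lem.def} and Proposition~\ref{prop.basic}, the result is satisfiable on a frame of $L$ only if a tiling exists. The converse holds because every member of $V_t$ is realized. As $L$ is Kripke complete, the tiling problem reduces to $L$-consistency. Since $s$ was arbitrary, the time hierarchy theorem gives the claim. \qed
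\end{proof}

Finite frames give a second obstruction, which needs no assumption on complexity. We use Rossman's theorem \cite{rossman}: for every fixed $k$, constant-depth circuits with unbounded fan-in which decide whether a graph on $\nu$ vertices has a $k$-clique have size $\omega(\nu^{k/4})$.

\begin{theorem}\label{th.finite}
Suppose that, for some $d$, arbitrarily large finite frames with a world $r$ such that $W=B_d(r)$ admit $\Lambda$. Then $\Lambda$ does not interpolate.
\end{theorem}
\begin{proof}
Assume that $\Lambda$ interpolates. Take such a frame with $n$ worlds. Put $\nu=\lfloor\sqrt n\rfloor$ and $m=\lceil\log_2(\nu+1)\rceil$. Let $D=\{1,\dots,m\}\times\{1,2\}$, and let the rigid predicate $Z$ link $(j,1)$ with $(j,2)$. For $1\le a,b\le\nu$ choose distinct worlds $w_{ab}$, and let $X_{ab}\subseteq D$ be the non-empty set whose two halves are the binary notations of $a$ and $b$.

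For a graph on $\{1,\dots,\nu\}$, put $F(w_{ab})=X_{ab}$ if $ab$ is an edge, and let $F$ be empty at all other worlds. Use the single step $\Diamond^{\le d}$. The graph has a $20$-clique iff there are $X_1,\dots,X_{20}\in\val_0(r)$ such that, for all $i<j$, some non-empty $Y\in\val_0(r)$ has the first halves of $X_i$ and $X_j$ as its two halves. With the help of $Z$ this is a bounded condition $\theta$, independent of $n$.

Evaluate $I_\theta$ by a circuit with one gate for each world and each instance of a subformula. Its inputs are constants and the edge variables of the graph. It has constant depth and $n^2m^{O(1)}=o(\nu^5)$ gates and wires. By Lemma~\ref{lem.def} it decides the $20$-clique problem. For large $n$ this contradicts Rossman's theorem. \qed
\end{proof}

A logic is \emph{pretransitive} if it contains $\Box^{\le d}p\to\Box^{\le d+1}p$ for some $d$.

\begin{theorem}\label{th.main}
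Let $L$ be a normal modal logic satisfying one of the following conditions:
\begin{enumerate}
\item $L$ is Kripke complete and decidable in elementary time;
\item $L$ has one modality and contains ${\rm K4}$;
\item $L$ is the logic of a class of frames closed under subframes;
\item $L$ is pretransitive and has the finite model property.
\end{enumerate}
Let $\Lambda$ be $L\BF$, or $\Lo(\C)$ for any class $\C$ with $\Lz(\C)=L$. Then $\Lambda$ interpolates iff $L$ interpolates and has bounded branching.
\end{theorem}
\begin{proof}
$\Leftarrow$: By Theorem~\ref{th.bounded} and Proposition~\ref{prop.complete}.

$\Rightarrow$: $L$ interpolates by Proposition~\ref{prop.basic}. Assume that it has unbounded branching. Case 1 contradicts Theorem~\ref{th.tower}. In the other cases we find frames of $L$ as in Theorem~\ref{th.finite}; they admit $\Lambda$ by Proposition~\ref{prop.basic}.

In case 2, $L$ is not tabular. So it is contained in a pretabular logic, and pretabular extensions of K4 have the finite model property \cite{blok}, \cite[Ch.~12]{cz}. Hence $L$ has arbitrarily large finite rooted frames, and $d=1$ works. In case 3, take the subframes consisting of a world and finitely many of its successors. In case 4, the finite rooted frames of $L$ have unbounded size, and each is the $d$-ball of its root. \qed
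\end{proof}

\begin{corollary}
For $L\supseteq{\rm K4}$, the logic $L\BF$ interpolates iff $L$ is tabular and interpolates.
\end{corollary}
\begin{proof}
Above K4, bounded branching is equivalent to tabularity. \qed
\end{proof}

\begin{example}
Every finite cluster admits every logic contained in ${\rm S5}\BF$. So Theorem~\ref{th.finite} contains Fine's result on interpolation. Theorem~\ref{th.main} also covers logics not contained in S5, such as GL, Grz and S4.1, and logics with several modalities, such as the basic tense logic and K with the universal modality. Above S4 only finitely many interpolating logics $L\BF$ remain, namely those for the tabular members of Maksimova's list \cite{gm}.
\end{example}

\section{Interpolating Extensions}

We now add connectives. A \emph{stack} over $W$ is a function from a set $\{k\in\mathbb Z\mid k\le h\}$ to $W$, and $h$ is its height. We write $av$ for the stack of height $h+1$ obtained by putting $v$ on top of $a$.

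\begin{definition}[stack frame]
The worlds of $\fr^+$ are the triples $(w,a,b)$, where $w\in W$ is called the register and $a,b$ are stacks. The relation $R_i$ acts on the register and leaves the stacks unchanged. The additional relations are
\[\begin{array}{ll@{\qquad}ll}
\op{store}: & (w,a,b)\mapsto(w,aw,b), & \op{load}: & (w,av,b)\mapsto(v,a,b),\\
\op{dup}: & (w,av,b)\mapsto(w,avv,b), & \op{swap}: & (w,auv,b)\mapsto(w,avu,b),\\
\op{right}: & (w,av,b)\mapsto(w,a,bv), & \op{left}: & (w,a,bv)\mapsto(w,av,b),
\end{array}\]
the relation $\op{new}$, which leads from $(w,a,b)$ to all $(w,av,b)$, and the relations $\op{test}_i$ for $0\le i\le\kappa$, which relate $(w,auv,b)$ to itself iff $uR_iv$. Here $R_0$ is equality. The diamond of an additional relation $o$ is written $\dia o$, and $\C^+=\{\fr^+\mid\fr\in\C\}$.
\end{definition}

\begin{lemma}\label{lem.stack}
$\Lo(\C^+)$ is conservative over $\Lo(\C)$. If $\C$ is elementary, then $\Lo(\C^+)$ interpolates.
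\end{lemma}
\begin{proof}
With respect to the $R_i$, the frame $\fr^+$ is a disjoint union of copies of $\fr$. This gives conservativity.

Let $A\to B$ be valid over $\C^+$, and let $n$ exceed its modal depth. Given a model on $\fr^+$ and stacks $a_0,b_0$, form a classical structure with a sort for the frame $\fr$ and a sort for $D$. For each $P$ and all $i,j\ge0$ it has a predicate
\[P_{ij}(w,u_1,\dots,u_i,v_1,\dots,v_j,\bar x)\iff P\bar x\mbox{ holds at }(w,a_0\bar u,b_0\bar v).\]
The heights of the stacks determine $i$ and $j$. Hence every interpretation of the $P_{ij}$ arises from some model.

Each relation of $\fr^+$ inspects at most two entries of a stack and removes at most one. So the standard translation gives classical formulas $A^\circ(w,\bar u,\bar v)$ and $B^\circ(w,\bar u,\bar v)$, with $|\bar u|=|\bar v|=n$, which say that $A$ and $B$ hold at $(w,a_0\bar u,b_0\bar v)$. The axioms of $\C$ imply $A^\circ\to B^\circ$.

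Apply compactness and Craig's theorem for two-sorted logic without equality. Equality of worlds is treated as a common predicate, and its axioms are added on each side for the symbols of that side. We obtain a formula $\theta(w,\bar u,\bar v)$ such that the axioms of $\C$ imply $A^\circ\to\theta$ and $\theta\to B^\circ$. It contains only $R_0,\dots,R_\kappa$ and predicates $P_{ij}$ with $P$ common to $A$ and $B$. We write it with $\top,\neg,\land,\exists$.

It remains to translate $\theta$ back. Let $\bar z$ be a list of distinct world variables, and let $\bar s,\bar t$ be lists of variables from $\bar z$. A fixed sequence of operations transforms $(w',a_0\bar z,b_0)$ into $(w'',a_0\bar s,b_0\bar t)$ for some $w''$, without reading the register. Indeed, $\op{right}$ and $\op{left}$ give access to each position of the list, where $\op{dup}$, $\op{swap}$ and $\op{load}$ duplicate, exchange and delete entries. Finally $\op{right}$ moves $\bar t$ to the second stack.

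For a classical formula $\varphi$ with free world variables in $\bar z$, define a modal formula $\varphi^{\bar z}$ which holds at $(w',a_0\bar z,b_0)$ iff $\varphi$ is true, for every $w'$:
\begin{itemize}
\item For $P_{ij}(z,\bar s,\bar t,\bar x)$, rearrange the stacks into $a_0\bar sz$ and $b_0\bar t$, and then evaluate $\dia{\op{load}}P\bar x$.
\item For $zR_iz'$, rearrange the first stack into $a_0zz'$ and evaluate $\dia{\op{test}_i}\top$.
\item For a new world variable $z$, put $(\exists z\,\varphi)^{\bar z}=\dia{\op{new}}\varphi^{\bar zz}$.
\item Boolean connectives and quantifiers over $D$ are unchanged.
\end{itemize}
Put $\bar z=(u_1,\dots,u_n,w,v_n,\dots,v_1)$ and $J=\dia{\op{left}}^n\theta^{\bar z}$. Then $\dia{\op{store}}J$ holds at $(w,a_0\bar u,b_0\bar v)$ iff $\theta(w,\bar u,\bar v)$ is true. Every world of $\fr^+$ has this form for suitable $a_0,b_0$. So $\dia{\op{store}}J$ is an interpolant. \qed
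\end{proof}

\begin{theorem}\label{th.repair}
For a first-order logic $\Lambda$ the following are equivalent:
\begin{enumerate}
\item $\Lambda=\Lo(\C)$ for an elementary class $\C$;
\item $\Lambda$ is the fragment, in its own modalities, of a Kripke complete interpolating logic with finitely many additional modalities.
\end{enumerate}
\end{theorem}
\begin{proof}
1 implies 2 by Lemma~\ref{lem.stack}. Conversely, let $\Lambda'$ be as in 2. By Theorem~\ref{th.elem}, $\Fr(\Lambda')$ is elementary. Let $\C_0$ be the class of reducts of these frames, so that $\Lambda=\Lo(\C_0)$, and let $\C$ be the class of models of the first-order theory of $\C_0$. By compactness and the Keisler--Shelah theorem, every frame in $\C$ has an ultrapower in $\C_0$. Countermodels pass to ultrapowers. Hence $\Lo(\C)=\Lo(\C_0)$. \qed
\end{proof}

\begin{example}
${\rm S5}\BF$ is a fragment of a Kripke complete interpolating logic. By Theorem~\ref{th.tower}, the propositional part of any such logic is not decidable in elementary time. In contrast, GL and Grz are not fragments of any Kripke complete interpolating first-order logic. They are not canonical \cite{cz}, whereas the propositional logic of an elementary class is canonical \cite{fine75}.
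\end{example}

\begin{corollary}
The constant-domain intuitionistic logic of any elementary class of partial orders has a conservative extension by nine unary connectives which is closed under substitution and interpolates.
\end{corollary}
\begin{proof}
Let $\kappa=1$ and let $R_1$ be the order. Consider the persistent models on the frames $\fr^+$, that is, those whose extensions grow along $R_1$. Add to the intuitionistic language the connective $\Box_1\dia{\op{store}}$ and the eight connectives $\dia o$ for $o\ne\op{store}$. All of them preserve persistence. So the resulting logic is closed under substitution. It is conservative as before.

Let $A\to B$ be valid, and apply Lemma~\ref{lem.stack} to the G\"odel translations of $A$ and $B$. This gives $J$ such that, in persistent models, $A$ implies $\dia{\op{store}}J$, which implies $B$. Since $A$ is persistent and $R_1$ is reflexive, the same holds for $\Box_1\dia{\op{store}}J$. In $J$, negation is applied only to formulas $\varphi^{\bar z}$. Their truth does not depend on the register, so on them classical and intuitionistic negation agree. Thus $\Box_1\dia{\op{store}}J$ is an interpolant in the extended intuitionistic language. \qed
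\end{proof}
The class of all partial orders gives the intuitionistic logic of constant domains \cite{goernemann}. The class of linear orders gives first-order infinitely-valued G\"odel logic \cite{bp}.

\section{Conclusion}

Theorem~\ref{th.main} does not cover all normal modal logics, and some hypothesis is necessary: the logics $\Lo(\C^+)$ of Lemma~\ref{lem.stack} can interpolate in spite of unbounded branching. Theorem~\ref{th.tower} shows that every Kripke complete exception has a propositional part of non-elementary complexity. We do not know whether this part can be decidable. Kripke incomplete logics outside the scope of Theorem~\ref{th.finite} also remain open.

Expanding domains behave differently, as quantified K and S4 without the Barcan formula interpolate \cite{gm}. Lemma~\ref{lem.def} depends on the possibility of naming, at one world, the extension of a predicate at another. It would be interesting to know which propositional conditions govern first-order interpolation when this is not available.

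\end{document}
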